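\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dual}[1]{#1^\star}

\title{Coloring near-quadrangulations of the cylinder by pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple connected plane graph with two faces $f_1$ and $f_2$ bounded by precolored cycles.
Dvořák and Pekárek proved that time $O\bigl(r_{f_1,f_2}(G)q(G)|G|\bigr)$ suffices to extend the precoloring
to a $3$-coloring of $G$ or to establish that this is impossible. Here $r_{f_1,f_2}(G)$ and $q(G)$ depend
only on the faces of length other than four.

We give a short self-contained proof, in which their min-max theorem for $2$-commodity flows is replaced by a
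greedy recoloring rule. The proof works for any set $S$ of precolored vertices, with $q(G)+|S|$ in place of $q(G)$.
\end{abstract}

Triangle-free planar graphs are $3$-colorable by a theorem of Grötzsch~\cite{grotzsch}. On other surfaces this
fails, and the study of the exceptions leads to \emph{near-quadrangulations}, the embedded graphs in which the faces
of length other than four have bounded total length. Dvořák, Král' and Thomas~\cite{dkt6} solved the precoloring
extension problem for such graphs with a bounded number of precolored vertices, and used the solution to
test $3$-colorability of triangle-free graphs on any fixed surface in linear time~\cite{dkt7}.
Their method is involved and its constants are large, which led to a search for more direct algorithms based on flows.

The running times of these algorithms are expressed by two parameters. We write $|G|$ for the number of vertices
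of a connected plane graph $G$, $F(G)$ for the set of its faces, and $|f|$ for the length of the boundary walk of a face $f$.
For an integer $\ell\ge 1$ and a set $B\subseteq F(G)$, put
\begin{gather*}
r(\ell)=\bigl|\{n\in 3\ZZ: |n|\le \ell,\ n\equiv \ell \pmod 2\}\bigr|,\\
r_B(G)=\prod_{f\in F(G)\setminus B} r(|f|),\qquad q(G)=1+\sum_{f\in F(G):\,|f|\neq 4}|f|.
\end{gather*}
We abbreviate $r_{\{f_1,f_2\}}$ to $r_{f_1,f_2}$. Since $r(4)=1$, both parameters are bounded for near-quadrangulations.

Dvořák and Lidický~\cite{dl} reduced the case of a plane graph with one precolored facial cycle to maximum flow
computations in the dual. The main result of Dvořák and Pekárek~\cite{dp} covers two such cycles, that is,
graphs drawn in the cylinder with precolored boundary.

\begin{theorem}[Dvořák and Pekárek~\cite{dp}]\label{thm-cyl}
Let $G$ be a simple connected plane graph, let $f_1$ and $f_2$ be distinct faces of $G$ bounded by cycles $C_1$ and $C_2$,
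and let $\psi$ be a $3$-coloring of $C_1\cup C_2$. In time $O\bigl(r_{f_1,f_2}(G)q(G)|G|\bigr)$, one can either
extend $\psi$ to a $3$-coloring of $G$ or determine that it has no such extension.
\end{theorem}

The second cycle is a real complication: a flow in the dual records only the differences of colors along edges,
and so it may reproduce $\psi$ on $C_1$ but a rotation of $\psi$ on $C_2$. In~\cite{dp}, this is
handled by contracting the two cycles, constructing the flows that are extremal across a path between them,
and proving a min-max theorem for a variant of integer $2$-commodity flows.
Bang, Dvořák, Heath and Lidický~\cite{bdhl} later allowed all orientable surfaces and arbitrary precolored sets.
They search for an integer point in a polytope derived from the realizable homology classes of circulations,
and even in the plane their time bound has a term at least quadratic in $|G|$.

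We show that the precoloring can be ignored when the flow is computed, and restored afterwards by repeating one step:
\emph{add $1$ modulo $3$ to the color of each wrongly colored vertex, and of each vertex that has to move with it to keep the
coloring proper.} The analysis makes no use of the position of the precolored vertices, and thus it proves more.

\begin{theorem}\label{thm-gen}
Let $G$ be a simple connected plane graph with at least one edge, let $S\subseteq V(G)$, and let $B$ be a set of faces
of $G$ incident only with vertices of $S$. Given $\psi:S\to\ZZ_3$, in time
$O\bigl(r_B(G)(q(G)+|S|)|G|\bigr)$ one can either extend $\psi$ to a $3$-coloring of $G$ or determine that it has no such extension.
\end{theorem}

Theorem~\ref{thm-cyl} is a special case. Let us remark that the min-max theorem of~\cite{dp} also describes the obstructions to
extension, and is used there to $3$-color triangle-free toroidal graphs of large edge-width. We neither use nor reprove
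those results.

Several of our ingredients are known. The duality of colorings and flows is due to Tutte~\cite{tutte}, and
the enumeration of layouts with one flow computation for each comes from~\cite{dl}.
Reversing directed cuts, and measuring the progress by an integer function on the vertices, is the method of pushing
and height functions of Pretzel~\cite{pretzel} and Propp~\cite{propp}, which goes back to Mosesian.
Closely related recolorings were used for reconfiguration by Cereceda, van den Heuvel and Johnson~\cite{chj} and by
Brewster, McGuinness, Moore and Noel~\cite{bmmn}. The view of precolored vertices as congruence conditions in an
integer program underlies~\cite{bdhl}. Our contribution is Lemma~\ref{lemma-push}, which shows that greedy pushing meets all
these conditions within $3|S|$ steps.

Section~\ref{sec-flow} recalls how to obtain a coloring from a flow, Section~\ref{sec-push} shows how to correct it,
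and Section~\ref{sec-cyl} combines the two steps.

\section{Flows and layouts}\label{sec-flow}

From now on, $G$ is a simple connected plane graph with at least one edge. By Euler's formula, it has $O(|G|)$ edges and faces.
A \emph{$3$-coloring} is always proper and uses the elements of $\ZZ_3$ as colors.

A \emph{dart} is an ordered pair $(u,v)$ of adjacent vertices. A function $\alpha$ from the darts to an abelian group is
\emph{antisymmetric} if $\alpha(v,u)=-\alpha(u,v)$ for all darts. For a face $f$, let $\alpha(f)$ be the sum of $\alpha$ over the $|f|$
darts that have $f$ on their left; these darts form the boundary walk of $f$.

\begin{observation}\label{obs-pot}
Let $A$ be an abelian group and let $\alpha$ be an antisymmetric $A$-valued function with $\alpha(f)=0$ for all $f\in F(G)$.
Then some function $p:V(G)\to A$ satisfies $p(v)-p(u)=\alpha(u,v)$ for every dart $(u,v)$, and
it can be found using $O(|G|)$ operations.
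\end{observation}
\begin{proof}
Define $p$ along a spanning tree so that the equality holds on the edges of the tree. It then holds on the other edges as well,
because $\alpha$ sums to zero along every cycle. Indeed, the counterclockwise sum along a cycle equals the sum of $\alpha(f)$ over the faces $f$
inside it, as the two darts of each interior edge cancel.
\end{proof}

For a $3$-coloring $\varphi$ and a dart $(u,v)$, let $\delta_\varphi(u,v)$ be the integer in $\{-1,1\}$ congruent to
$\varphi(v)-\varphi(u)$ modulo $3$. Adapting a term from~\cite{dl}, we call $d:F(G)\to\ZZ$ a \emph{layout} if every face $f$ satisfies
$$d(f)\in 3\ZZ,\qquad |d(f)|\le |f|,\qquad d(f)\equiv |f|\pmod 2.$$
The number $\delta_\varphi(f)$ is a sum of $|f|$ terms $\pm1$ which telescopes to zero modulo $3$.
Hence $f\mapsto\delta_\varphi(f)$ is a layout, the \emph{layout of $\varphi$}.
Every layout $d$ vanishes on the faces of length four, and so $\sum_f |d(f)|<q(G)$.

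The next lemma is the argument of Dvořák and Lidický~\cite{dl} with nothing precolored.

\begin{lemma}\label{lemma-flow}
Given a layout $d$, in time $O(q(G)|G|)$ one can either find a $3$-coloring of $G$ with layout $d$ or determine that there is none.
\end{lemma}
\begin{proof}
An antisymmetric function $\delta$ with values in $\{-1,0,1\}$ can be read as an integral flow in the dual $\dual{G}$ with unit capacities,
sending $\delta(u,v)$ units across the dart $(u,v)$ from left to right. The net outflow from a vertex $f$ of $\dual{G}$ is then $\delta(f)$.

We look for such a flow with $\delta(f)=d(f)$ for all $f$. To this end, connect a new source to each $f$ with $d(f)>0$ and each $f$ with $d(f)<0$
to a new sink, by arcs of capacity $|d(f)|$, and test by the Ford--Fulkerson algorithm~\cite{ff} whether all the new arcs
can be saturated. This takes fewer than $q(G)$ augmentations, each in time $O(|G|)$.
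If the flow does not exist, then no $3$-coloring $\varphi$ has layout $d$, since $\delta_\varphi$ would be such a flow.

Suppose that it exists. The degree of $f$ in $\dual{G}$ (counting loops twice) is $|f|\equiv d(f)\pmod 2$, and thus the edges carrying no flow
form a subgraph with all degrees even. Decompose this subgraph into cycles in linear time and send one unit around each of them.
The resulting flow $\delta$ takes only the values $\pm1$, and still $\delta(f)=d(f)\in3\ZZ$ for all $f$.
Observation~\ref{obs-pot} with $A=\ZZ_3$ gives $\varphi:V(G)\to\ZZ_3$ such that $\varphi(v)-\varphi(u)\equiv\delta(u,v)\pmod 3$
for every dart. This is a $3$-coloring with $\delta_\varphi=\delta$, and so its layout is $d$.
\end{proof}

\section{Pushing a coloring towards the precoloring}\label{sec-push}

Fix a set $S\subseteq V(G)$ and a function $\psi:S\to\ZZ_3$, and let $\varphi$ be any $3$-coloring of $G$.
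A vertex $v\in S$ is \emph{wrong} if $\varphi(v)\neq\psi(v)$.
Let $D_\varphi$ be the orientation of $G$ in which an edge $uv$ is directed from $u$ to $v$ when $\varphi(v)=\varphi(u)+1$.

Let $X$ consist of the wrong vertices and of all vertices reachable from them by directed paths in $D_\varphi$, and let $1_X$ be
the characteristic function of $X$. A \emph{push} replaces $\varphi$ by
$$\varphi'=\varphi+1_X.$$
No arc leaves $X$. Hence, an edge with exactly one end in $X$ is an arc $u\to v$ with $v\in X$, and for this edge $\varphi'(v)=\varphi'(u)+2$.
It follows that $\varphi'$ is a $3$-coloring, and that $D_{\varphi'}$ arises from $D_\varphi$ by reversing the arcs that enter $X$.
A push is performed by one graph search, in time $O(|G|)$.

\begin{lemma}\label{lemma-push}
If $\psi$ extends to a $3$-coloring $\theta$ of $G$ with the same layout as $\varphi$, then after at most $3|S|$ pushes starting from $\varphi$,
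no vertex is wrong.
\end{lemma}
\begin{proof}
A \emph{schedule} for $\varphi$ is a function $p$ from $V(G)$ to the non-negative integers such that
\begin{itemize}
\item[(a)] $p(v)-p(u)\in\{0,1\}$ for every arc $u\to v$ of $D_\varphi$, and
\item[(b)] $\varphi(v)+p(v)\equiv\psi(v)\pmod 3$ for every $v\in S$.
\end{itemize}
Its \emph{weight} is $\sum_{v\in S}\min(p(v),3)$, an integer between $0$ and $3|S|$. It suffices to show that the initial coloring has a schedule, and that
as long as some vertex is wrong, each push leads to a coloring with a schedule of smaller weight.

Since $\varphi$ and $\theta$ have the same layout, Observation~\ref{obs-pot} with $A=\ZZ$ applies to the integer-valued function
$\alpha=(\delta_\varphi-\delta_\theta)/2$. Let $p$ be the function it provides. On the arcs of $D_\varphi$ we have $\delta_\varphi=1$, and thus
$\alpha\in\{0,1\}$, which is (a). Moreover, $\delta_\theta=\delta_\varphi-2\alpha\equiv\delta_\varphi+\alpha\pmod 3$, and so
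$\varphi+p-\theta$ has the same value modulo $3$ at both ends of every edge. As $G$ is connected, we can add a constant to $p$ so that
$p\ge 0$ and $\varphi+p\equiv\theta\pmod 3$ everywhere. Then $p$ is a schedule.

Now let $\varphi$ be any $3$-coloring with a schedule $p$ and with a wrong vertex. By (b), the wrong vertices are exactly
the vertices $v\in S$ for which $p(v)$ is not divisible by $3$. Choose a wrong vertex $x$ with $p(x)$ minimum, and let
$$t=3\lfloor p(x)/3\rfloor\qquad\text{and}\qquad p_0=\max(p-t,0).$$
The map $n\mapsto\max(n-t,0)$ grows by $0$ or $1$ when $n$ grows by $1$, and thus $p_0$ satisfies (a). It also satisfies (b):
if $v$ is wrong, then $p_0(v)=p(v)-t$ by the choice of $x$, and for any other $v\in S$, both $p(v)$ and $p_0(v)$ are divisible by $3$.
Hence, $p_0$ is a schedule for $\varphi$ with $p_0\le p$ and $p_0(x)\le 2$.

Let $\varphi'=\varphi+1_X$ be the result of the push. We claim that $p'=p_0-1_X$ is a schedule for $\varphi'$.
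The function $p_0$ is positive on the wrong vertices by (b), and therefore on all of $X$ by (a); this gives $p'\ge 0$.
Condition (b) holds since $\varphi'+p'\equiv\varphi+p_0\pmod 3$. On an edge with both ends or no end in $X$, neither the direction
nor the difference in (a) changes. Any other edge is an arc $u\to v$ of $D_\varphi$ entering $X$. It becomes the arc $v\to u$ of $D_{\varphi'}$, and
$$p'(u)-p'(v)=1-\bigl(p_0(v)-p_0(u)\bigr)\in\{0,1\}.$$
This proves the claim. Finally, $p'\le p$ and $p'(x)<p_0(x)\le\min(p(x),3)$, and so $p'$ has smaller weight than $p$.
\end{proof}

Note that schedules appear only in the analysis and are never computed.

\section{Coloring graphs in the cylinder}\label{sec-cyl}

It remains to try all the layouts that an extension could have.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
If $\psi$ gives the same color to two adjacent vertices, we answer that there is no extension. Otherwise, $\psi$ determines
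the number $\delta_\psi(f)$ for each $f\in B$, because all vertices incident with $f$ lie in $S$.
Exactly $r_B(G)$ layouts $d$ satisfy $d(f)=\delta_\psi(f)$ for all $f\in B$, and they can be listed in time $O(|G|)$ each.
For each of them, we proceed as follows.
\begin{itemize}
\item[(i)] Find a $3$-coloring $\varphi$ with layout $d$ by Lemma~\ref{lemma-flow}. If there is none, go to the next layout.
\item[(ii)] Push while some vertex is wrong, but at most $3|S|$ times. If no wrong vertex remains, return the current coloring and stop.
\end{itemize}
If the list is exhausted, we answer that there is no extension.

Any returned coloring is a $3$-coloring extending $\psi$. Conversely, if $\psi$ has an extension $\theta$, then the layout of $\theta$ is on the list.
For this layout, step (i) finds a coloring and step (ii) succeeds by Lemma~\ref{lemma-push}.
Each layout takes time $O(q(G)|G|)$ in (i) and $O((1+|S|)|G|)$ in (ii), as required.
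\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cyl}]
Apply Theorem~\ref{thm-gen} with $S=V(C_1\cup C_2)$ and $B=\{f_1,f_2\}$. Each of the two faces either has length four or contributes its length
to $q(G)$. Hence $|S|\le |f_1|+|f_2|\le q(G)+8\le 9q(G)$, and the running time is $O\bigl(r_{f_1,f_2}(G)q(G)|G|\bigr)$.
\end{proof}

\end{document}
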